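\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xspace}
\usepackage{tcolorbox}
\usepackage{thm-restate}

\newcommand{\EFAE}{\textup{\textsc{Efae}}\xspace}
\newcommand{\REFAE}{\textup{\textsc{Refae}}\xspace}
\newcommand{\FEFAE}{\textup{\textsc{Fefae}}\xspace}
\newcommand{\NP}{\textup{\textsf{NP}}\xspace}
\newcommand{\FPT}{\textup{\textsf{FPT}}\xspace}
\newcommand{\Wone}{\textup{\textsf{W[1]}}\xspace}
\newcommand{\bigoh}{\mathcal{O}}
\newcommand{\I}{\mathcal{I}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}

\title{Extending Fair Allocations of Indivisible Goods:\\ Exact Thresholds in the Number of Item Types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the task of completing a partial allocation of indivisible items to an envy-free one. Deligkas, Eiben, Ganian, Goldsmith and Ioannidis proved that it is \Wone-hard when parameterized by the number $k$ of open items plus the number of item types, using instances in which the number of types grows with $k$. We determine the exact number of item types at which hardness begins. We show that: (a) parameterized by $k$, the problem is fixed-parameter tractable for three item types and \Wone-hard for four; (b) for three item types it is \Wone-hard when parameterized by the number of agent types, even together with the number of recipients, which answers two questions of Deligkas et al.; (c) it is polynomial-time solvable for two item types and strongly \NP-complete for three. The last lower bound holds even when no item is pre-assigned, that is, for the classical problem of deciding whether an envy-free allocation exists.
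\end{abstract}

\section{Introduction}

An allocation of indivisible items is \emph{envy-free} if every agent likes its own bundle at least as much as that of any other agent. Deciding whether such an allocation exists is \NP-complete~\cite{BL08}, and much work has gone into finding restrictions that make the problem easier. A natural one is that the items come in few \emph{types}, where items of one type are interchangeable for every agent.

Often a part of the allocation is already fixed. Deligkas, Eiben, Ganian, Goldsmith and Ioannidis~\cite{DEGGI} investigated the parameterized complexity of allocating the remaining $k$ ``open'' items without envy; relaxed fairness notions were treated by Prakash HV, Igarashi and Vaish~\cite{PIV25}. Let $n_t$ and $m_t$ be the numbers of agent types and item types. Deligkas et al.\ showed that the problem is fixed-parameter tractable with respect to $k+n_t$, and their central lower bound is \Wone-hardness with respect to $k+m_t$. That reduction uses $4k$ item types, so it says nothing about any fixed value of $m_t$. They also asked whether the problem becomes tractable when parameterized by $n_t+m_t$, or at least by $n_t+m_t+p$, where $p$ bounds the number of agents that receive open items.

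Two later lines of work are close to ours. Dementiev, Pribytkov and Sagunov~\cite{DPS26} allocate $m$ items of three types to $n$ agents with non-zero valuations in time $(nm)^{\bigoh(\sqrt n)}$, by exploiting the planarity of three-dimensional polytopes. They report that two types can be handled in polynomial time, while the hardness they cite needs unboundedly many types. Bentert et al.~\cite{BBDJK25} and Lin et al.~\cite{Lin26} remove envy by adding goods from a pool that need not be exhausted. That problem is \Wone-hard in the number of added goods~\cite{BBDJK25}, polynomial for one type of added goods and \NP-complete for two~\cite{Lin26}. Those results do not bound the number of types among the pre-assigned goods. To our knowledge, no hardness result was known for a fixed total number of item types, either for extending an allocation or for finding one from scratch.

\subsection{Our Contribution}

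We consider the following problem of~\cite{DEGGI}.

\begin{tcolorbox}[title=\textsc{Envy-Free Allocation Extension} (\EFAE)]
\begin{tabular}{p{.13\textwidth}p{.78\textwidth}}
\textbf{Input:} & Agents with additive valuations, a set of items, and an allocation $\gamma$ of some of these items.\\[3pt]
\textbf{Question:} & Can all remaining items be handed out so that the resulting allocation is envy-free?
\end{tabular}
\end{tcolorbox}

In the variant \REFAE only agents from a given set $S$ may receive open items, and in \FEFAE at most $p$ agents may do so. We begin with the parameter $k$. Our first result is that three item types give tractability, however many agent types there are.

\begin{restatable}{theorem}{threefpt}\label{thm:fpt}
If $m_t\le3$, then \EFAE, \REFAE and \FEFAE can be solved in time $k^{\bigoh(k)}\cdot|\I|^{\bigoh(1)}$.
\end{restatable}

One more type destroys this. The next theorem strengthens the main lower bound of~\cite{DEGGI} from $4k$ item types to four, and by Theorem~\ref{thm:fpt} four is optimal unless $\FPT=\Wone$.

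\begin{restatable}{theorem}{fourhard}\label{thm:four}
\EFAE is \Wone-hard when parameterized by $k$, even if $m_t\le4$, all open items have the same type, $\gamma$ is envy-free, and all values are positive and encoded in unary.
\end{restatable}

The reason for the threshold is geometric. With three types, the sets of agents that can be made envious by one bundle form a structure close to a planar graph. With four types, they can encode an arbitrary graph.

We then answer both questions of~\cite{DEGGI} in the negative, already for three item types.

\begin{restatable}{theorem}{typeshard}\label{thm:types}
Even if $m_t\le3$ and the values are encoded in unary, \EFAE is \Wone-hard when parameterized by $n_t$, and \FEFAE is \Wone-hard when parameterized by $n_t+p$.
\end{restatable}

For identical agents, \EFAE is a form of scheduling on related machines, so hardness for $n_t+m_t$ can also be derived from a result of Kouteck\'y and Zink~\cite{KZ20}. That route neither fixes $m_t$ nor bounds the number of recipients.

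Finally, we locate the boundary of polynomial-time solvability. Our lower bound needs no pre-assigned items, and so it shows that the algorithm of~\cite{DPS26} cannot be improved to polynomial time unless $\textsf{P}=\NP$.

\begin{restatable}{theorem}{nphard}\label{thm:np}
Deciding whether an envy-free allocation exists is strongly \NP-complete, even if $m_t\le3$ and all values are positive.
\end{restatable}

\begin{restatable}{theorem}{twopoly}\label{thm:two}
If $m_t\le2$, then \EFAE, \REFAE and \FEFAE can be solved in polynomial time.
\end{restatable}

Table~\ref{tab:results} summarizes the resulting classification.

\begin{table}[t]
\centering\small
\begin{tabular}{l||c|c|c|c}
Item types & No parameter & $k$ & $n_t$, or $n_t+p$ for \FEFAE & $k+n_t$\\\hline\hline
at most $2$ & \textsf{P} (Thm.~\ref{thm:two}) & \textsf{P} & \textsf{P} & \textsf{P}\\
at most $3$ & \NP-complete (Thm.~\ref{thm:np}) & \FPT (Thm.~\ref{thm:fpt}) & \Wone-hard (Thm.~\ref{thm:types}) & \FPT~\cite{DEGGI}\\
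at most $d\ge4$ & \NP-complete & \Wone-hard (Thm.~\ref{thm:four}) & \Wone-hard & \FPT~\cite{DEGGI}
\end{tabular}
\caption{The complexity of \EFAE for every fixed bound on the number of item types. The lower bounds hold for unary values and the algorithms allow binary values.}
\label{tab:results}
\end{table}

\section{Preliminaries}

We write $[\ell]=\{1,\dots,\ell\}$ and denote the size of an instance $\I$ by $|\I|$. Vectors are compared coordinatewise. Auxiliary notation is local to the proof of each theorem.

\paragraph{Bundles and Valuations.}
There is a set $N=[n]$ of agents, and there are $m$ items, listed one by one. Values are non-negative integers. Two agents have the same type if their valuations are equal, and two items have the same type if every agent values them equally. We record a bundle as a vector $x$ that counts the items of each type, and the valuation of agent $i$ as a vector $v_i$. Bundles $(x_i)_{i\in N}$ are then envy-free if $v_i\cdot x_i\ge v_i\cdot x_j$ for all $i,j\in N$. The \emph{utility} of $i$ is $v_i\cdot x_i$, and $i$ is \emph{indifferent} if $v_i=0$.

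\paragraph{Partial and Extended Allocations.}
The pre-assigned bundle of agent $i$ is $\gamma_i$. An extension gives each agent a bundle $x_i\ge\gamma_i$ and uses all items. Agent $i$ is a \emph{recipient} if $x_i\ne\gamma_i$. The following is immediate.

\begin{observation}\label{obs}
In an envy-free allocation, agents of the same type have the same utility. Adding the same vector to all bundles neither creates nor removes envy.
\end{observation}

Our reductions may therefore specify pre-assigned bundles with negative entries. These are repaired at the end by adding one polynomially bounded vector to every $\gamma_i$.

\paragraph{Parameterized Complexity.}
We follow the terminology of~\cite{CFK15} and reduce from three standard problems.
\begin{itemize}
\item \textsc{Clique} asks for $q$ pairwise adjacent vertices in a graph. It is \Wone-hard with respect to $q$~\cite{CFK15}.
\item \textsc{Grid Tiling} provides non-empty sets $S_{ij}\subseteq[\nu]^2$ for $i,j\in[q]$. It asks for pairs $(a_{ij},b_{ij})\in S_{ij}$ with $a_{ij}=a_{i+1,j}$ and $b_{ij}=b_{i,j+1}$ whenever these are defined. It is \Wone-hard with respect to $q$~\cite[Chapter~14]{CFK15}.
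\item \textsc{Exact Cover by 3-Sets} asks whether some of the given three-element sets $A_1,\dots,A_\mu\subseteq[\nu]$ partition $[\nu]$. It is \NP-complete~\cite{GJ79}.
\end{itemize}

\section{Parameterizing by the Number of Open Items}

\threefpt*

\subsection{Proof of Theorem~\ref{thm:fpt}}

We reduce the problem to finding a small closed set in a graph, prove that this graph is sparse, and use the sparsity for dynamic programming. We may assume $k\ge2$.

\paragraph{Branching.}
We branch over the number $r\le k$ of recipients (with $r\le p$ for \FEFAE) and over the non-zero bundles $\delta_1,\dots,\delta_r$ into which the open items are split. Next we use color coding~\cite{AYZ95}. In time $2^{\bigoh(r)}n\log n$ one can list colorings $N\to[r]$ such that every set of $r$ agents is colored injectively by one of them~\cite{NSS95}. We branch over these colorings and over the permutations of the colors. This gives $k^{\bigoh(k)}n^{\bigoh(1)}$ branches in total.

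Fix a branch with coloring $\chi$, and put $x_i=\gamma_i+\delta_{\chi(i)}$. A \emph{transversal} is a set $Y$ with exactly one agent of each color. It is a \emph{solution} if giving $x_i$ to each $i\in Y$ and $\gamma_i$ to each $i\notin Y$ is envy-free (and $Y\subseteq S$ for \REFAE). It suffices to decide whether some branch has a solution.

The \emph{cap} of agent $i$ is $C_i=\{j\in N: v_j\cdot x_i>v_j\cdot\gamma_j\}$. We call $i$ \emph{eligible} if
\begin{enumerate}
\item[(a)] $v_i\cdot x_i\ge v_i\cdot\gamma_j$ for all $j$, and no other agent of color $\chi(i)$ is envious under $\gamma$;
\item[(b)] the agents in $C_i\cup\{i\}$ have distinct colors, and $v_j\cdot x_j\ge v_j\cdot x_i$ for all $j\in C_i$;
\item[(c)] $i\in S$, in the case of \REFAE.
\end{enumerate}

\begin{lemma}\label{lem:closed}
A transversal $Y$ is a solution if and only if every $i\in Y$ is eligible and satisfies $C_i\subseteq Y$.
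\end{lemma}
\begin{proof}
A solution must contain every agent that is envious under $\gamma$ and every agent in the cap of a recipient. Conditions (a) and (b) then follow from envy-freeness.

Conversely, consider agents $i,j$. If $i\in Y$, then $j$ does not envy $i$, by (b) if $j\in C_i$ and by the definition of $C_i$ otherwise. If $i\notin Y$ and $j\in Y$, the first part of (a) applies to $j$. If $i,j\notin Y$, the second part of (a) applies to the member of $Y$ that has the color of $j$.
\end{proof}

\paragraph{Sparsity.}
Let $G$ be the graph on $N$ that joins every eligible agent $i$ to all agents in $C_i\setminus\{i\}$. The next lemma is the only place where $m_t\le3$ is needed. Its proof is the usual argument for the planarity of Delaunay graphs.

\begin{lemma}\label{lem:planar}
For $U\subseteq N$, let $G_U$ be the graph on $U$ whose edges are the two-element sets of the form $C_i\cap U$. Then $G_U$ is planar.
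\end{lemma}
\begin{proof}
Indifferent agents lie in no cap and can be ignored. Rescale the other valuations so that they lie in the plane $\{z\in\mathbb R^3: z_1+z_2+z_3=1\}$; this changes no cap. Draw agent $a$ at $v_a$ and draw the edges as segments. Let $\{a,b\}=C_i\cap U$ and $\{c,d\}=C_j\cap U$ be disjoint. Then $v_a\cdot x_i>v_a\cdot\gamma_a\ge v_a\cdot x_j$. The same holds for $b$, and $c,d$ satisfy these inequalities with $i$ and $j$ exchanged. Hence $z\mapsto z\cdot(x_i-x_j)$ is positive on one segment and negative on the other. These strict inequalities survive a small perturbation of the points into general position, after which no two edges cross.
\end{proof}

The graph $G$ itself need not be planar. However, random sampling in the style of Clarkson and Shor~\cite{CS89} shows that it has no dense short subdivisions. Put $D=100k^4$.

\begin{lemma}\label{lem:dense}
If $G$ contains a subdivision of a simple graph $J$ in which every edge becomes a path with at most $2k$ edges, then $|E(J)|\le D\,|V(J)|$.
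\end{lemma}
\begin{proof}
Let $H$ be the graph on $N$ in which two agents are adjacent if they share a cap of size at most $k$. Call $i$ \emph{idle} if $i\notin C_i$. If $i$ is eligible and $j\in C_i$, then $v_j\cdot x_j\ge v_j\cdot x_i>v_j\cdot\gamma_j$, so $j$ is not idle. Thus every edge of $G$ between non-idle agents is an edge of $H$. Moreover, an idle agent has at most $k$ neighbors in $G$, and they are non-idle and pairwise adjacent in $H$.

Delete the idle vertices from $J$. This removes at most $k|V(J)|$ edges and leaves a graph $J'$. For $e\in E(J')$, skip the idle vertices on the path of $e$ and shorten the result to an induced path $P_e$ of $H$. For each edge of $P_e$, fix a cap of size at most $k$ that contains it. This cap is a clique of $H$, so it contains no other vertex of $P_e$. Let $K_e$ be the union of these caps without the vertices of $P_e$. Then $|K_e|\le2k^2$.

Select every vertex and every edge of $J'$ independently with probability $\rho=1/(4k^2)$. Let $U$ consist of the selected vertices and the inner vertices of $P_e$ for all selected $e$. Say that $e$ \emph{survives} if $e$ and both of its ends are selected and $U\cap K_e=\emptyset$. An agent of $K_e$ enters $U$ with probability at most $\rho$, independently of these three selections. So $e$ survives with probability at least $\rho^3/2$.

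If $e$ survives, then $P_e$ is a path in $G_U$. By Lemma~\ref{lem:planar}, the surviving edges form a planar graph on the selected vertices. Taking expectations gives $\rho^3|E(J')|/2\le3\rho|V(J')|$. Hence $|E(J)|\le(96k^4+k)|V(J)|$.
\end{proof}

We now turn this bound into a vertex order. The greedy procedure is due to Dvo\v r\'ak~\cite{Dvo13} and the counting argument to Grohe et al.~\cite{GKRSS18}. We include the proof in the form that we need.

\begin{lemma}\label{lem:order}
In polynomial time one can compute a linear order $\prec$ on $N$ and sets $X_v\subseteq N\setminus\{v\}$ of size $k^{\bigoh(1)}$ such that every path in $G$ with at most $k$ edges from $v$ to a vertex $u\prec v$ meets $X_v$.
\end{lemma}
\begin{proof}
We build the order from the back. Let $T$ be the set of vertices not yet placed. For $v\in T$, consider the paths with at most $k$ edges from $v$ to $T\setminus\{v\}$ that have no inner vertex in $T$. By repeated breadth-first search, compute an inclusion-maximal family $\mathcal F_v$ of such paths that pairwise share only $v$. Choose $v$ with $|\mathcal F_v|$ minimum and place it after all other vertices of $T$. Let $X_v$ consist of the vertices other than $v$ on the paths of $\mathcal F_v$. By maximality, $X_v$ meets every path in the statement. It remains to bound $\min_v|\mathcal F_v|$.

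Take an inclusion-maximal family of internally disjoint paths with at most $2k$ edges that join distinct pairs of vertices of $T$ and have no inner vertex in $T$. Let $J$ be the graph on $T$ formed by these pairs, and let $Z$ be the set of inner vertices of the paths. By Lemma~\ref{lem:dense}, $|Z|\le2kD|T|$ and every subgraph of $J$ has a vertex of degree at most $2D$. So $J$ has an independent set $I$ with $|I|\ge|T|/(2D+1)$. By maximality, no two vertices of $I$ are joined by a path with at most $2k$ edges whose inner vertices avoid $T\cup Z$.

For each $v\in I$, cut every path of $\mathcal F_v$ at its first vertex in $T\cup Z$ after $v$. By the previous sentence on $I$, none of the cut paths ends in $I$ and they are internally disjoint. They therefore form a subdivision of a simple graph on $T\cup Z$ with $\sum_{v\in I}|\mathcal F_v|$ edges. Lemma~\ref{lem:dense} gives $\min_v|\mathcal F_v|\le(2D+1)D(1+2kD)$.
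\end{proof}

Draw an arc from each $v$ to every vertex of $X_v$. Call a set $B$ of at most $k$ agents \emph{rooted} if some $v\in B$ reaches all of $B$ along arcs inside $B$. Such a set can be grown from $v$ one arc at a time. Hence the family $\mathcal B$ of all subsets of rooted sets has size $k^{\bigoh(k)}n$ and can be listed in time $k^{\bigoh(k)}n^{\bigoh(1)}$. Below, every node of a rooted forest counts as its own ancestor, and two nodes are \emph{comparable} if one is an ancestor of the other.

\begin{lemma}\label{lem:forest}
For every transversal $Y$ there is a rooted forest on $Y$ in which the ends of each edge of $G[Y]$ are comparable and the set of ancestors of each node belongs to $\mathcal B$.
\end{lemma}
\begin{proof}
In each component of $G[Y]$, make the $\prec$-smallest vertex the root, delete it, and recurse. The first property is clear. If $u$ is an ancestor of $v$, then $G[Y]$ has a path from $v$ to $u$ on which $u$ is smallest. If $u\ne v$, this path meets $X_v$ in a vertex $w\ne v$, and its part from $w$ to $u$ is shorter. By induction on the length, $v$ reaches $u$ along arcs inside $Y$. So all ancestors of $v$ lie in the rooted set of vertices that $v$ reaches inside $Y$.
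\end{proof}

\paragraph{Dynamic Programming.}
We branch over the at most $(r+1)^r$ rooted forests on the colors $[r]$. Call an agent $i$ \emph{usable} if it is eligible and every color occurring in $C_i$ is comparable with $\chi(i)$. Call agents $i,j$ of different colors \emph{compatible} if $C_i$ contains no agent of color $\chi(j)$ other than $j$, and vice versa. By Lemma~\ref{lem:closed}, a transversal of eligible agents is a solution exactly when its members are pairwise compatible. Usable agents of incomparable colors are always compatible.

For a color $c$, a \emph{$c$-state} is a set in $\mathcal B$ that consists of one usable agent for each ancestor of $c$, these agents being pairwise compatible. Working upwards from the leaves, we mark a $c$-state as \emph{good} if, for every child $c'$ of $c$, it is contained in a good $c'$-state.

If every root has a good state, then choosing good states from the top down produces a solution. Conversely, let $Y$ be a solution and consider the forest on $[r]$ given by Lemma~\ref{lem:forest}. All members of $Y$ are usable for this forest, and their ancestor sets are good states. The total running time is $k^{\bigoh(k)}|\I|^{\bigoh(1)}$. \qed

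\medskip
We now show that a fourth item type makes the problem hard.

\fourhard*

\subsection{Proof of Theorem~\ref{thm:four}}

We reduce from an instance $\I=(([\nu],E),q)$ of \textsc{Clique} with $2\le q\le\nu$. The geometry is that of four-dimensional cyclic polytopes, in which every two vertices span an edge~\cite{Gale63}. The counting argument follows the hardness proofs for implication constraints by Marx~\cite{Marx05} and by K\"unnemann and Marx~\cite{KM20}.

\paragraph{Construction.}
Put $\ell=\binom q2$, $w=\ell+1$, $k=qw+\ell$ and $K=2k$. The instance $\I'$ has $w$ \emph{vertex agents} for every vertex $a$ and one \emph{edge agent} for every edge $ab$. We identify a bundle $(c_0,c_1,c_2,c_3)$ with the polynomial $c_0+c_1t+c_2t^2+c_3t^3$. The open items are $k$ copies of the constant polynomial $1$.

\paragraph{Agents' valuations.}
The vertex agents of $a$ have the valuation $v_a=(1,a,a^2,a^3)$, so they evaluate a bundle at $t=a$. The edge agent of $ab$ has the valuation $v_a+v_b$.

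\paragraph{Partial allocation.}
For $a,b\in[\nu]$ define
\[
h_{ab}(t)=K\bigl(t^4-(t-a)^2(t-b)^2\bigr),
\]
which has degree at most three. The vertex agents of $a$ hold $h_{aa}$, and the edge agent of $ab$ holds $h_{ab}$. All numbers are polynomial in $\nu$.

We have $h_{ab}(c)=Kc^4$ if $c\in\{a,b\}$, and $h_{ab}(c)\le Kc^4-K$ for every other vertex $c$. So a vertex agent of $a$ is tied between its own bundle, those of the other vertex agents of $a$, and those of the edges at $a$. In every other comparison, an agent prefers its own bundle by at least $K$. In particular, $\gamma$ is envy-free. All open items together are worth at most $K$ to any agent. Hence an extension is envy-free if and only if
\begin{itemize}
\item for each vertex $a$, all vertex agents of $a$ receive the same number $x_a$ of open items, and
\item the edge agent of each edge $ab$ receives a number $y_{ab}\le\min(x_a,x_b)$ of open items.
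\end{itemize}

\paragraph{From $\I$ to $\I'$.}
Given a clique of size $q$, give one item to each agent of its vertices and edges. This uses $qw+\ell=k$ items and meets both conditions.

\paragraph{From $\I'$ to $\I$.}
Put $s=\sum_ax_a$. Since $ws+\sum y_{ab}=qw+\ell$ and $\ell<w$, we have $s\le q$ and $\sum y_{ab}\ge\ell$. Therefore
\[
\ell\le\sum_{ab\in E}y_{ab}\le\sum_{ab\in E}x_ax_b\le\frac12\Bigl(s^2-\sum_ax_a^2\Bigr)\le\binom s2\le\ell .
\]
Equality holds throughout. So $s=q$, every $x_a$ is $0$ or $1$, and the vertices with $x_a=1$ are pairwise adjacent. \qed

\section{Parameterizing by the Number of Agent Types and Recipients}

In the preceding reduction, each vertex had its own agent type. When there are few types, a choice must instead be stored in the utility of a type. We do this on a planar grid, for which three item types suffice.

\typeshard*

\subsection{Proof of Theorem~\ref{thm:types}}

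Let $\I$ be an instance of \textsc{Grid Tiling}. We construct one instance $\I'$ for both problems. Each cell stores its pair in the utilities along a chain of six agent types. Indifferent agents read the pair off and force its coordinates onto types shared with the neighboring cells.

\paragraph{Construction.}
A \emph{site} is a point of $\mathbb Z^2$ with odd coordinate sum; its second coordinate is its \emph{height}. The cell $(i,j)$ has the center $o=(2(i+j),\,6(i-j+q))$ and the \emph{chain sites} $s_l=o+(0,2l-7)$ for $l\in[6]$. For $l\in[5]$, let $e_l$ be the midpoint of $s_l$ and $s_{l+1}$, and let $(\sigma_1,\dots,\sigma_5)=(1,-1,-1,-1,1)$. The cell has the \emph{anchors} $c_l=e_l-(\sigma_l,0)$ for $l\in[5]$ and the \emph{ports} $t_l=e_l+(\sigma_l,0)$ for $l\in\{1,2,4,5\}$. Chain sites, anchors and ports are the \emph{used} sites. Their heights lie in $[R]$, where $R=12q$.

Consecutive centers in a column are $12$ apart, and neighboring columns of centers are shifted vertically by $6$. So chain sites of different cells are distinct. The port $t_5$ of $(i,j)$ is the port $t_2$ of $(i+1,j)$, the port $t_1$ of $(i,j)$ is the port $t_4$ of $(i,j+1)$, and no other ports coincide. No port is an anchor: measured modulo $12$ from the centers in the column to their left, ports have height $\pm4$, and anchors have height $0$ or $\pm2$.

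Put $\Phi=2\nu q^2$, $C=2(\Phi+1)\nu^2$ and $Y=RC$. The \emph{code} of a pair $(a,b)\in[\nu]^2$ is
\[
\xi(a,b)=(\Phi+1)((a-1)\nu+b)\in[C].
\]
Distinct codes differ by more than $\Phi$. Let $\theta_l=\xi$ for odd $l$ and $\theta_l=C-\xi$ for even $l$. Write $\langle a\rangle_i=a$ for even $i$ and $\langle a\rangle_i=\nu-a$ for odd $i$. In the cell $(i,j)$ define
\[
f_5(a,b)=\langle a\rangle_i,\qquad f_2(a,b)=\langle a\rangle_{i-1},\qquad f_1(a,b)=\langle b\rangle_j,\qquad f_4(a,b)=\langle b\rangle_{j-1}.
\]
These four numbers sum to $2\nu$. A choice of one pair per cell solves $\I$ exactly when, at every shared port, the two cells produce the same number.

\paragraph{Agents' valuations.}
The three item types are \emph{heavy items}, \emph{tilts} and \emph{coins}. An agent \emph{at the site} $z$ values them at $P+z_1$, $z_2$ and $1$, where $P$ is fixed below. The value of a bundle is thus an affine function of $z$. Every affine function with integer coefficients arises from exactly one vector in $\mathbb Z^3$, so we describe bundles by such functions.

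Let $Q(z)=K(2z_1^2+z_2^2)$, where $K$ is also fixed below. We use two kinds of affine \emph{base functions}. For a site $s$, let $T_s(z)=Q(z)-Q(z-s)$; its only \emph{contact site} is $s$. For a midpoint $e=e_l$ and a site $s=e+(\sigma,0)$ with $\sigma=\pm1$, let
\[
F_{l,s}(z)=Q(z)-K(2d_1^2-\sigma d_1+d_2^2-1),\qquad\text{where }d=z-e;
\]
its contact sites are $s_l$, $s_{l+1}$ and $s$. Then
\begin{equation}\label{eq:contact}
\text{a base function equals $Q$ at its contact sites and is at most $Q-K$ at all other sites.}
\end{equation}
For $T_s$ this is clear. For $F_{l,s}$, note that $d_1+d_2$ is odd at a site, and that $2d_1^2-\sigma d_1$ is $0$ for $d_1=0$, is $1$ for $d_1=\sigma$, and is at least $3$ otherwise.

We write $F_{l,s}[y,y',y'']$ for $F_{l,s}+g$, where the \emph{correction} $g$ is the affine function with values $y,y',y''$ at $s_l,s_{l+1},s$. For integers $y,y',y''$ with $y+y'$ even, it has integer coefficients.

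\paragraph{Partial allocation.}
A \emph{hub} at $s$ is an agent at $s$ that holds $T_s$. Each cell $(i,j)$ has the following gadgets.
\begin{itemize}
\item There are six \emph{link gadgets}: one for each $l\in[5]$ and a second one for $l=2$. Let $h$ be the height of $e_l$. The gadget consists of a \emph{link agent} at $c_l$ holding $F_{l,c_l}[C-Y,-Y,-Y]$, one hub at $c_l$, one hub at $s_{l+1}$, and $R-h+1$ hubs at $s_l$.
\item There are four \emph{lookup gadgets}, one for each $l\in\{1,2,4,5\}$. The gadget consists of one hub at $t_l$ and one \emph{container} for every $(a,b)\in S_{ij}$. This is an indifferent agent that holds $F_{l,t_l}[\theta_l(a,b),\theta_{l+1}(a,b),f_l(a,b)]$ minus one heavy item.
\end{itemize}
Assign the \emph{cost} $R$ to a tilt and the cost $1$ to a coin, and put
\[
\Lambda=\Phi+\sum_{\text{link gadgets}}\bigl(Y+(R-h+1)C\bigr).
\]
The open items are $4q^2$ heavy items, $3Cq^2$ tilts and $\Lambda-3RCq^2$ coins. The open tilts and coins have total cost $\Lambda$, and no agent values a tilt or coin above its cost.

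Let $K$ be $\Lambda$ plus the largest absolute value of a correction at a used site. Let $\mu$ be the largest absolute value of a base function at a used site, and put $P=2\mu+2K+1$. Finally, let $p$ be $4q^2$ plus the number of hubs and link agents. All numbers are polynomial in $\nu$ and $q$, and we have $n_t=\bigoh(q^2)$ and $p=\bigoh(q^3)$.

\paragraph{From $\I$ to $\I'$.}
Take a solution of $\I$. In a cell with the pair $(a,b)$, put $\Delta(s_l)=\theta_l(a,b)$, $\Delta(t_l)=f_l(a,b)$ and $\Delta(c_l)=0$. This is consistent at shared sites. Give each hub at $s$ exactly $\Delta(s)$ coins. Give each link agent $\beta=\Delta(s_{l+1})$ tilts and $Y-\beta h\ge0$ coins. In each lookup gadget, give a heavy item to the container of the chosen pair. There are at most $p$ recipients.

Each cell uses $\theta_2+2\theta_3+\theta_4+\theta_5+\theta_6=3C$ tilts. A link gadget incurs the cost
\[
R\beta+(Y-\beta h)+\beta+(R-h+1)(C-\beta)=Y+(R-h+1)C,
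\]
and the lookup gadgets together incur $\Phi$. So exactly the open items are allocated.

A link agent now holds $F_{l,c_l}[C-\beta,\beta,0]$. Thus the bundle of every hub, link agent and chosen container is worth $Q(s)+\Delta(s)$ at each of its contact sites $s$. By~\eqref{eq:contact} and the choice of $K$, it is worth at most $Q(s)$ at every other used site. The other containers' bundles are worth at most $Q(s)+K-P\le Q(s)$ at every used site. Every agent at $s$ has utility $Q(s)+\Delta(s)$, so nobody is envious.

\paragraph{From $\I'$ to $\I$.}
Take an envy-free extension with any number of recipients. Apart from heavy items added or subtracted, each final bundle has absolute value at most $\mu+K$ at every used site. Suppose that a hub or link agent receives a heavy item, or that a container receives two. That bundle is then worth more than $\mu+K$ at every used site, so every hub needs a heavy item. This is impossible, since there are more than $4q^2$ hubs. Hence exactly $4q^2$ containers receive one heavy item each, and we call them \emph{active}.

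By Observation~\ref{obs}, all agents at a used site $s$ have a common utility $Q(s)+\Delta(s)$. Since $s$ has a hub, $\Delta(s)\ge0$, and each hub at $s$ incurs cost at least $\Delta(s)$. Consider a link agent that receives $\beta$ tilts and $y$ coins. Then $\beta h+y-Y=\Delta(c_l)\ge0$. The hubs at $s_{l+1}$ and $s_l$ do not envy it, so
\[
\Delta(s_{l+1})\ge\beta\qquad\text{and}\qquad\Delta(s_l)\ge C-\beta .
\]
In particular, $\eta_l:=\Delta(s_l)+\Delta(s_{l+1})-C\ge0$. The link agent incurs the cost
\[
R\beta+y\ge Y+(R-h)\beta\ge Y+(R-h)(C-\Delta(s_l)).
\]
Together with its hubs, the gadget therefore incurs at least $Y+(R-h+1)C+\eta_l$. Comparing with $\Lambda$ gives
\begin{equation}\label{eq:budget}
\sum_{\text{link gadgets}}\eta_l+\sum_{\text{lookup gadgets}}\Delta(t_l)\le\Phi .
\end{equation}

Fix a cell. Put $\zeta_l=\Delta(s_l)$ for odd $l$ and $\zeta_l=C-\Delta(s_l)$ for even $l$. Then $|\zeta_l-\zeta_{l+1}|=\eta_l$, so by~\eqref{eq:budget} all $\zeta_l$ lie in an interval of length $\Phi$. An active container for $(a,b)$ in the lookup gadget $l$ is not envied, so
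\[
\Delta(s_l)\ge\theta_l(a,b),\qquad\Delta(s_{l+1})\ge\theta_{l+1}(a,b),\qquad\Delta(t_l)\ge f_l(a,b).
\]
The first two inequalities place $\xi(a,b)$ between $\zeta_l$ and $\zeta_{l+1}$. Hence all active containers of the cell belong to the same pair, and each lookup gadget has at most one. As there are $4q^2$ active containers, each lookup gadget has exactly one.

We have thus chosen one pair in every cell. The corresponding numbers $f_l(a,b)$ sum to $\Phi$, so~\eqref{eq:budget} forces $\Delta(t_l)=f_l(a,b)$ in every lookup gadget. The two cells at a shared port therefore agree, and the chosen pairs solve $\I$. \qed

\medskip
Zero values are necessary for the result on \FEFAE. Suppose that all values are positive. In an agent type with more than $p$ members, somebody receives nothing, so the recipients of this type are exactly the members whose initial utility is below the maximum for the type. The other recipients can be guessed among at most $pn_t$ agents. What remains is \REFAE, which is fixed-parameter tractable with respect to $p+m_t$~\cite{DEGGI}.

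\section{The Boundary of Polynomial-Time Solvability}

\nphard*

\subsection{Proof of Theorem~\ref{thm:np}}

Membership in \NP is clear. Let $\I$ be an instance of \textsc{Exact Cover by 3-Sets}. We first express $\I$ as a question about convex functions on a triangulated grid. Up to sign, these are the \emph{hives} of Knutson and Tao~\cite{KT99}. We then use the numbers of agents of each type to force an envy-free allocation to be such a function.

\paragraph{Convex functions on a grid.}
Put $\ell=3\mu+2\nu+2$. For $a,b\in[\ell]$, the square $(a,b)$ is $[a-1,a]\times[b-1,b]$; it lies in column $a$ and row $b$. Split every square into two triangles by its diagonal of slope $1$. A function $u:\{0,\dots,\ell\}^2\to\mathbb Z$ extends to an affine function $u_\tau$ with integer coefficients on each triangle $\tau$. For an interior edge, let $\tau^+$ be the triangle to its right (above it, if the edge is horizontal), and let $\tau^-$ be the other one. The \emph{crease} of the edge is the value of $u_{\tau^+}-u_{\tau^-}$ at the third corner of $\tau^+$. The diagonal, right side and top side of the square $(a,b)$ have the creases
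\begin{align*}
d(a,b)&=u(a,b-1)+u(a-1,b)-u(a-1,b-1)-u(a,b),\\
c(a,b)&=u(a+1,b)-u(a,b)-u(a,b-1)+u(a-1,b-1),\\
h(a,b)&=u(a,b+1)-u(a,b)-u(a-1,b)+u(a-1,b-1).
\end{align*}
In these three cases, $u_{\tau^+}-u_{\tau^-}$ has the gradient $(d,-d)$, $(c,0)$ and $(0,h)$. The piecewise affine extension of $u$ is convex exactly when all creases are non-negative. Expanding the definitions gives
\[
c(a,b+1)-c(a,b)=d(a,b)-d(a+1,b+1)=h(a+1,b)-h(a,b).
\]
If $d$ vanishes in the first row and column, summation yields
\begin{equation}\label{eq:crease}
\begin{aligned}
c(a,b)&=c(a,1)+\sum_{b'<b}d(a,b')-\sum_{b'\le b}d(a+1,b'),\\
h(a,b)&=h(1,b)+\sum_{a'<a}d(a',b)-\sum_{a'\le a}d(a',b+1).
\end{aligned}
\end{equation}

For $A_j=\{e_1<e_2<e_3\}$, \emph{mark} the squares $(3j-2+i,\,2e_i)$ for $i\in[3]$; their columns form a \emph{block}. Also mark the squares $(3\mu+1+e,\,2e+1)$ for $e\in[\nu]$; their columns form the \emph{reference block}. No square in the first or last row or column is marked. The following edges are called \emph{flat}:
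\begin{itemize}
\item the diagonals of all unmarked squares;
\item the right sides of $(a,1)$ and $(a,\ell)$, whenever columns $a$ and $a+1$ lie in one block;
\item the top sides of $(1,2e)$ and $(\ell,2e)$, for $e\in[\nu]$.
\end{itemize}
Call $u$ \emph{admissible} if all creases are non-negative, all flat edges have crease $0$, and $d(3\mu+2,3)=1$.

\begin{lemma}\label{lem:hive}
If an admissible function exists, then $\I$ has an exact cover. If $\I$ has an exact cover, then there is an admissible function with $|u|\le\ell^2$.
\end{lemma}
\begin{proof}
Let $u$ be admissible. By~\eqref{eq:crease}, $d$ has the same sum in all columns of a block. So $d$ takes one value $t_j\in\mathbb Z_{\ge0}$ on the marked squares of $A_j$, and the value $1$ on those of the reference block. Again by~\eqref{eq:crease}, rows $2e$ and $2e+1$ have the same sum. This says $\sum_{j:e\in A_j}t_j=1$ for each $e$, so we have an exact cover.

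Conversely, let $d$ be $1$ on the marked squares of the chosen sets and of the reference block, and $0$ elsewhere. Put
\[
u(a,b)=f(a)+g(b)-\sum_{a'\le a,\;b'\le b}d(a',b'),
\]
where $f$ and $g$ vanish at $0$ and $1$. The diagonal creases of $u$ are given by $d$, and $c(a,1)$ and $h(1,b)$ are the second differences of $f$ and $g$. Choose these to be $0$ on flat edges and $1$ otherwise. Then $|u|\le\ell^2$.

Every row and column of $d$ has sum at most $1$. So~\eqref{eq:crease} is non-negative whenever its first term is $1$. Within a block, the marked square of column $a$ is lower than that of column $a+1$ and has the same value. Likewise, the single $1$ in row $2e$ is to the left of the single $1$ in row $2e+1$. So~\eqref{eq:crease} is also non-negative when its first term is $0$, and it returns to $0$ at the far end.
\end{proof}

\paragraph{Construction.}
For a grid point $z$ write $\hat z=(z_1,z_2,1)$. We identify a bundle $x$ with the affine function $z\mapsto\hat z\cdot x$. The agents of $\I'$ come in \emph{classes}. There is a class $(\tau,z)$ for every triangle $\tau$ and every corner $z$ of $\tau$, giving $\rho=6\ell^2$ classes, and there is one further class $*$. Put
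\[
B=5\ell^3,\qquad Z=3(\rho+1)B,\qquad T=(Z,0,-2\ell Z)+3(\rho+1)\ell Z\cdot(1,1,1).
\]
All entries of $T$ are positive, and $T_1$ is the largest.

We want each class $i$ to have a single bundle $x_i$, and we want these bundles to satisfy six vector equations. Let $x_\tau$ denote $x_{\tau,z}$ for one fixed corner $z$ of $\tau$.
\begin{itemize}
\item[(E1--3)] For each $\delta\in\{(1,0),(0,1),(1,1)\}$, we require $\sum_\tau(x_{\tau,z+\delta}-x_{\tau,z})=0$. Here $z$ and $z+\delta$ are the ends of the side of $\tau$ with direction $\delta$.
\item[(E4)] The sum of $x_{\tau^+}-x_{\tau^-}$ over all flat edges is $0$.
\item[(E5)] For the diagonal of the square $(a,b)=(3\mu+2,3)$, we require $x_{\tau^+}-x_{\tau^-}=(1,-1,b-a)$.
\item[(E6)] $\sum_ix_i=T$.
\end{itemize}
Write the $s$-th equation as $\sum_i\alpha_i^sx_i=\beta^s$. All coefficients satisfy $|\alpha_i^s|\le3$, and for $s\le5$ the entries of $\beta^s$ have absolute value at most $\ell$. Put $W=13T_1$. Class $i$ has $n_i$ agents, and the numbers of items of the three types are the entries of $\mathbf m$, where
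\[
n_i=\sum_{s=1}^6W^{s-1}\alpha_i^s,\qquad\mathbf m=\sum_{s=1}^6W^{s-1}\beta^s .
\]
Since $\alpha_i^6=1$, we have $n_i\ge W^5/2$. The entries of $\mathbf m$ lie between $1$ and $2W^5T_1$.

\paragraph{Agents' valuations.}
Let $m$ be the total number of items and $L=(2\ell+1)m+1$. The class $(\tau,z)$ has the valuation $L^2\hat z+L\hat z'+\hat z''$, where $z',z''$ are the other corners of $\tau$. The class $*$ has the valuation $(L^2,L,1)$. All values are positive, and all numbers are polynomial in $\ell$.

By the choice of $L$, the class $(\tau,z)$ compares bundles lexicographically by their values at $z,z',z''$. The class $*$ compares them lexicographically by their coordinates. In particular, no agent assigns equal value to two different bundles.

\paragraph{From $\I$ to $\I'$.}
Take $u$ from Lemma~\ref{lem:hive}. The coefficients of each $u_\tau$ have absolute value at most $B$. Put $y_{\tau,z}=u_\tau$ and $y_*=(Z,0,-2\ell Z)-\sum_{(\tau,z)}y_{\tau,z}$. Give every agent of class $i$ the bundle $x_i=y_i+3\ell Z\cdot(1,1,1)$, which is non-negative. Equations (E1--6) hold, so $\sum_in_ix_i=\mathbf m$.

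By Observation~\ref{obs}, it suffices to check envy-freeness for the vectors $y_i$. By convexity, $u_\tau\ge u_{\tau'}$ at the corners of $\tau$ for every triangle $\tau'$. At every grid point $z$ we also have
\[
\hat z\cdot y_*\le-\ell Z+3\ell\rho B=-3\ell B\le u_\tau(z).
\]
So no class $(\tau,z)$ is envious. The first coordinate of $y_*$ is at least $Z-\rho B>B$, so the class $*$ is not envious either.

\paragraph{From $\I'$ to $\I$.}
In an envy-free allocation, all agents of class $i$ have the same utility and hence the same bundle $x_i\ge0$. From $\sum_in_ix_i=\mathbf m$ we get that every entry of $\sum_ix_i$ is at most $4T_1$. Let $\varepsilon_s=\sum_i\alpha_i^sx_i-\beta^s$. For $s\le5$, its entries have absolute value at most $12T_1+\ell<W$. Since $\sum_sW^{s-1}\varepsilon_s=0$, reducing modulo $W$ repeatedly shows that every $\varepsilon_s$ is zero. So (E1--6) hold.

Define $u(z)=\max_i\hat z\cdot x_i$ for each grid point $z$. By envy-freeness and the lexicographic preferences, every bundle $x_{\tau,z}$ attains this maximum at $z$. Consider a side of $\tau$ with ends $z$ and $z+\delta$. The affine function $x_{\tau,z+\delta}-x_{\tau,z}$ is non-positive at $z$ and non-negative at $z+\delta$, so its slope in the direction $\delta$ is non-negative. By (E1--3), these slopes sum to zero over all $\tau$. Hence each is zero, and the function vanishes at both ends of the side. It follows that all three bundles of $\tau$ agree with $u$ at all three corners, and so they equal $u_\tau$.

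Since $u_\tau\le u$ at every grid point, all creases are non-negative. Taking the inner product of (E4) with $(2,1,0)$ gives a sum of terms $d$, $2c$ and $h$, one for each flat edge, that equals zero. So all flat edges have crease $0$. By (E5), $u$ is admissible, and Lemma~\ref{lem:hive} yields an exact cover. \qed

\medskip
It remains to treat two item types. Polynomial-time solvability without pre-assigned items is reported in~\cite{DPS26}. In the extension setting the main difficulty comes from indifferent agents, which may be placed anywhere.

\twopoly*

\subsection{Proof of Theorem~\ref{thm:two}}

A \emph{frontier} is a polygonal path $w^0,\dots,w^r$ with vertices in $\{-1,\dots,m\}^2$ whose edge directions turn strictly clockwise, by a quarter turn in total, from $(1,0)$ to $(0,-1)$. It starts at abscissa $-1$ and ends at ordinate $-1$. Its $l$-th edge joins $w^{l-1}$ to $w^l$. Let $D_l$ be the set of points dominated by a point of this edge, and let $P=\bigcup_lD_l$, which is convex.

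The frontier \emph{supports} an allocation if all bundles lie in $P$ and the bundle of each agent maximizes its valuation over $P$. A supported allocation is envy-free. Conversely, an envy-free allocation is supported by the boundary of the downward closure of the convex hull of its bundles.

For $x\in P$, the set $I(x)=\{l:x\in D_l\}$ equals $\{l:x_1\le w^l_1,\ x_2\le w^{l-1}_2\}$ and is a non-empty interval. If $\gamma_j\le x$, then $I(x)\subseteq I(\gamma_j)$.

\begin{lemma}\label{lem:exchange}
Every envy-free extension can be changed, without creating new recipients, into one that has a supporting frontier and an index $t$ with the following property. The bundle of each indifferent agent $j$ lies in $D_{l(j)}$, where $l(j)$ is the element of $I(\gamma_j)$ closest to $t$.
\end{lemma}
\begin{proof}
Fix a supporting frontier. Give the indifferent recipients integer bundles $x_j\in P$ with $x_j\ge\gamma_j$ whose sum dominates the sum of their present bundles. Among all such choices, maximize the total number of items, and subject to that minimize the sum of the squared first coordinates. We show that a suitable $t$ exists. This suffices, because the surplus can then be removed and each $D_l$ is closed downwards.

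Agent $j$ requires $t\ge\min I(x_j)$ if $\min I(x_j)>\min I(\gamma_j)$, and $t\le\max I(x_j)$ if $\max I(x_j)<\max I(\gamma_j)$. There are no other requirements. So if no $t$ works, there are indifferent recipients $i,j$ with
\[
a:=\max I(x_i)<\min I(x_j)=:b,\qquad a+1\in I(\gamma_i),\qquad b-1\in I(\gamma_j).
\]
Put $w=w^a$ and $w'=w^{b-1}$. Then $\gamma_i\le w$, $\gamma_j\le w'$ and $w_1\le w'_1$. Moreover, $x_i=w+(-\alpha,\beta)$ and $x_j=w'+(\alpha',-\beta')$ with $\beta,\alpha'>0$. Since edge $a$ is not vertical and edge $b$ is not horizontal, also $\alpha,\beta'>0$. We distinguish three cases.
\begin{itemize}
\item If $\alpha\le\alpha'$, replace $x_i,x_j$ by $w$ and $x_j+(-\alpha,\beta)$. The upper boundary of $P$ is concave, and it rises by at least $\beta$ when we move $\alpha$ to the left from $w_1$. So it does the same from the abscissa of $x_j$, and the second point lies in $P$. That point also dominates $\gamma_j$.
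\item If $\alpha>\alpha'$ and $\beta'\le\beta$, replace $x_i,x_j$ by $x_i+(\alpha',-\beta')$ and $w'$. This is feasible by the same argument with the coordinates exchanged.
\item If $\alpha>\alpha'$ and $\beta'>\beta$, replace $x_i,x_j$ by $w$ and $w'$.
\end{itemize}
In the first two cases the sum is unchanged and the first coordinates move strictly closer together. In the third case the sum increases in both coordinates. Each contradicts our choice.
\end{proof}

\paragraph{Dynamic Programming.}
We branch over the first edge, the last edge and the $t$-th edge of the frontier, each given by its endpoints. We then build the frontier edge by edge and handle each agent at exactly one edge.

An agent $i$ with $v_i\ne0$ is handled at the first edge $l$ with $v_i\cdot(w^l-w^{l-1})\le0$. Whether an edge is this one depends only on it and its predecessor. The maximizers of $v_i$ over $P$ with non-negative coordinates lie on this edge. So the permitted bundles for $i$ are the integer points $x\ge\gamma_i$ of the edge with $v_i\cdot x=v_i\cdot w^{l-1}$.

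For an indifferent agent $j$, write $\gamma_j=(g_1,g_2)$. We reject the branch if $g_1>w^r_1$, or $g_2>w^0_2$, or both $g_1>w^t_1$ and $g_2>w^{t-1}_2$; in these cases $\gamma_j\notin P$. Otherwise, $j$ is handled
\begin{itemize}
\item at the edge with $w^{l-1}_1<g_1\le w^l_1$, if $g_1>w^t_1$;
\item at the edge with $w^l_2<g_2\le w^{l-1}_2$, if $g_2>w^{t-1}_2$;
\item at the $t$-th edge in the remaining case.
\end{itemize}
If $\gamma_j\in P$, this is the edge $l(j)$. The permitted bundles for $j$ are the integer points $x\ge\gamma_j$ of $D_l$. For \REFAE, an agent outside $S$ must in addition keep its pre-assigned bundle.

A state records the last two edges, whether the guessed $t$-th edge has been used, the sum of the bundles chosen so far, and the number of recipients so far. The agents handled at an edge are processed one at a time. There are polynomially many states and transitions. We accept if a frontier through the three guessed edges can be completed so that exactly all items are used, with at most $p$ recipients for \FEFAE. An accepting run describes a supported, and hence envy-free, extension. By Lemma~\ref{lem:exchange}, every yes-instance has an accepting run. \qed

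\section{Concluding Remarks}

For each fixed number of item types, we have classified the extension of envy-free allocations with respect to the number of open items and the number of agent types. Two types give polynomial time. Three types give \NP-hardness and \Wone-hardness in the number of agent types, and four give \Wone-hardness in the number of open items.

We have not determined the best running times in the hard cases. Since $k=\bigoh(q^3)$ in the proof of Theorem~\ref{thm:four}, the Exponential Time Hypothesis excludes time $f(k)\cdot|\I|^{o(k^{1/3})}$ for four item types~\cite[Chapter~14]{CFK15}, whereas brute force takes time $|\I|^{\bigoh(k)}$. What is the right exponent? Also, the proof of Theorem~\ref{thm:types} uses indifferent agents. Is \EFAE with three item types still \Wone-hard with respect to $n_t$ when all values are positive?

\end{document}
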